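\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hypF}{Hypothesis F}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nguyen}{Nguy\~{\^e}n}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\Int}{\mathtt{Int}}
\newcommand{\Str}{\mathtt{Str}}
\newcommand{\Fin}{\mathtt{Fin}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\iter}{\mathtt{iter}}
\newcommand{\zero}{\mathtt{zero}}
\newcommand{\pred}{\mathtt{pred}}
\newcommand{\last}{\mathtt{last}}
\newcommand{\low}{\mathtt{low}}
\newcommand{\init}{\mathtt{init}}
\newcommand{\push}{\mathtt{push}}
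\newcommand{\ord}{\mathrm{ord}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tower}{\mathrm{tower}}
\newcommand{\cc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\ExpTime}{\cc{ExpTime}}
\newcommand{\NExpTime}{\cc{NExpTime}}
\newcommand{\ExpSpace}{\cc{ExpSpace}}
\newcommand{\PSpace}{\cc{PSpace}}
\newcommand{\Tower}{\cc{Tower}}

\begin{document}

\title[Safe convertibility, order by order]{Safe convertibility, order by order:\\ numerals are harder than booleans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\Nguyen{} proved that $\beta$-convertibility is \Tower-complete for safe
$\lambda$-terms. We refine this theorem by fixing a bound $r$ on the order of
the terms. At the type of booleans, the safe problem is
$k$-\ExpTime-complete for $r=2k+2$ and $k$-\ExpSpace-complete for $r=2k+3$.
These are the classes that Terui obtained without safety.

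We then show that this classification fails at other types. Convertibility of
two safe terms of the type of Church numerals is $(r-4)$-\ExpSpace-hard for
every $r\geq5$. At all types the problem is in $(r-2)$-\ExpSpace. So the
number of exponentials needed is $r-O(1)$, with or without safety, against
about $r/2$ for booleans. For numerals, our lower bound is exact under a
hypothesis on the arithmetic complexity of factorials.

The same bounds apply to $\beta\eta$-convertibility.
\end{abstract}

\maketitle

\section{Introduction}

Simple types are given by $A,B ::= o \mid A\to B$. Their order is defined by
$\ord(o)=0$ and $\ord(A\to B)=\max(\ord(A)+1,\ord(B))$. The \emph{order of a
term} is the largest order of the type of one of its subterms. For each fixed
$r$, we study \emph{order-$r$ convertibility}:
\begin{itemize}
\item \emph{Input:} closed simply typed $\lambda$-terms $t,u:A$, both of order
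  at most $r$.
\item \emph{Output:} whether $t=_\beta u$.
\end{itemize}
We also consider the problem at a fixed type $A$. The main cases are the
booleans $\Bool=o\to o\to o$, with $\true=\lambda xy.\,x$ and
$\false=\lambda xy.\,y$, the numerals $\Nat=(o\to o)\to o\to o$, and the
strings $\Str_\Sigma=(o\to o)^{|\Sigma|}\to o\to o$. Here $A^d\to B$
abbreviates $A\to\dots\to A\to B$ with $d$ copies of $A$. Church encodings of
numbers and words are written $\overline n$ and $\overline w$.

\subsection{Known bounds for convertibility}

Put $2_0^n=n$ and $2_{k+1}^n=2^{2_k^n}$. The classes $k$-\ExpTime,
$k$-\NExpTime{} and $k$-\ExpSpace{} are defined by the bound $2_k^{\poly(n)}$
on time, nondeterministic time and space. For $k=0$ they are \cc{P}, \cc{NP}
and \PSpace.

When the order is unbounded, convertibility is not elementary, by a theorem of
Statman~\cite{Statman,Mairson}. It is complete for Schmitz's class
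\Tower~\cite{Schmitz}. For bounded order, after Schubert's work on low
orders~\cite{Schubert}, Terui settled the boolean case.

\begin{thm}[Terui~\cite{Terui}]\label{thm:terui}
Let $k\geq0$. Deciding whether a closed term of type $\Bool$ and order at most
$r$ normalizes to $\true$ is $k$-\ExpTime-complete for $r=2k+2$, and
$k$-\ExpSpace-complete for $r=2k+3$.
\end{thm}

This is about half the number of exponentials that normalization costs. Terui
gets the same bounds for testing whether a finite automaton accepts the normal
form of a term of string type. Neither result covers the comparison of two
arbitrary terms.

\subsection{Safe terms of fixed order}

The safe $\lambda$-calculus of Blum and Ong~\cite{BlumOng} restricts the use of
free variables of low order inside subterms of higher order. Blum and Ong showed
that safe convertibility is \PSpace-hard, and observed that the known proofs of
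Statman's theorem use unsafe terms. \Nguyen~\cite{Nguyen} then proved
\Tower-completeness, already for terms of type $\Bool$ in the smaller class of
\emph{homogeneous long-safe} terms (Definition~\ref{def:hls}). That reduction
starts from star-free expressions and raises the order at every nested union or
concatenation. It does not determine the complexity at a given order. Our first
theorem does, and it implies \Nguyen's (Remark~\ref{rem:tower}).

\begin{thm}\label{thm:bool}
Let $k\geq0$. Order-$r$ convertibility of homogeneous long-safe terms of type
$\Bool$ is $k$-\ExpTime-complete for $r=2k+2$, and $k$-\ExpSpace-complete for
$r=2k+3$.
\end{thm}

One would like to remove the restriction to $\Bool$ from this statement. Our
main result shows that the statement then becomes false.

\begin{thm}\label{thm:nat}
For every $r\geq5$, order-$r$ convertibility of homogeneous long-safe terms of
type $\Nat$ is $(r-4)$-\ExpSpace-hard.
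\end{thm}

The boolean problem lies in $(\lfloor r/2\rfloor-1)$-\ExpSpace. By the space
hierarchy theorem, safe numerals are therefore strictly harder than
unrestricted booleans for all $r\geq7$. To our knowledge,
Theorem~\ref{thm:nat} is new even without safety, where the best lower bound
was that of Theorem~\ref{thm:terui}.

We complement it with upper bounds, one of which is conditional. For an integer
$z$, let $\tau(z)$ be the least number of additions, subtractions and
multiplications needed to obtain $z$ from $1$, when intermediate results can be
reused.

\begin{hypF}
There is $\epsilon>0$ such that, for all large enough $Q$, every nonzero
multiple $z$ of $Q!$ satisfies $\tau(z)\geq2^{(\log_2Q)^\epsilon}$.
\end{hypF}

This is a quantitative strengthening of the hypothesis of Shub and
Smale~\cite{ShubSmale} that factorials are ``ultimately hard to compute''. It
is compatible with the known constructions of multiples of $Q!$, whose cost is
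$2^{(\log Q)^{1/2+o(1)}}$~\cite{Cheng,Zhang}.

\begin{thm}\label{thm:upper}
Order-$r$ convertibility, without any safety assumption, satisfies the
following.
\begin{enumerate}
\item[(a)] For $r\geq2$, it is in $(r-2)$-\ExpSpace.
\item[(b)] For $r\geq3$, at the types $\Str_\Sigma$ it is in $(r-3)$-\ExpSpace.
\item[(c)] For $r\geq5$, at type $\Nat$ its complement is in $(r-3)$-\NExpTime.
\item[(d)] For $r\geq5$, at type $\Nat$ it is in $(r-4)$-\ExpSpace{} if
  Hypothesis~F holds.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:nat} and (a) determine the number of exponentials to within
two, unconditionally. By (c), the index $r-4$ in Theorem~\ref{thm:nat} cannot
be raised unless $(r-3)$-\ExpSpace{} equals $(r-3)$-\NExpTime. By (d), the
problem for numerals is $(r-4)$-\ExpSpace-complete under Hypothesis~F, with or
without safety. We do not obtain the exact class at arbitrary types.
Theorems~\ref{thm:upper}, \ref{thm:bool} and~\ref{thm:nat} are proved in
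Sections~\ref{sec:upper}, \ref{sec:bool} and~\ref{sec:nat} respectively.

\subsection{Conventions on inputs}

Terms are in Church style, and type annotations count towards the input length
$n$. Thus every subterm has a type of size $O(n)$. Reductions are many-one and
run in polynomial time, or in logarithmic space for \cc{P}-hardness.

Curry-style inputs (cf.~\cite[\S1.3]{Nguyen}) give the same results. Indeed, a
principal typing, with its type variables set to $o$, has the least possible
order. Its types have height $O(n)$, and each of their branches turns left at
most $r$ times. So for fixed $r$ they can be written out in polynomial time.

\subsection{Conversion with and without \texorpdfstring{$\eta$}{eta}}
\label{sec:eta}

All our theorems hold for $=_{\beta\eta}$ as well. For the lower bounds, the
terms that we build $\beta$-reduce to booleans or Church numerals, and distinct
ones are not $\beta\eta$-convertible. For the upper bounds, first expand the
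inputs to $\eta$-long form. This takes polynomial time and does not raise the
order, and the two conversions coincide on $\eta$-long terms.

We also need the opposite direction, because our algorithms for (b), (c) and
(d) decide $=_{\beta\eta}$. The closed normal terms of type $\Str_\Sigma$
(which is $\Nat$ when $|\Sigma|=1$) are the Church encodings and the terms
$\lambda f_1\dots f_{|\Sigma|}.\,f_i$. So we only have to test, in addition,
whether an input $t$ has a normal form of the second kind, that is, whether
$t\,f\dots f=_\beta f$ for a variable $f:o\to o$.

Define $o^\flat=(A\to o)^\flat=o$, and $(A\to B)^\flat=A^\flat\to B^\flat$ for
$B\neq o$. Fix a fresh variable $y:o$. Put $s^\flat=y$ if $s$ has type $o$ or
is an abstraction whose body has type $o$. In all other cases let $(-)^\flat$
commute with the term constructors. This translation preserves typing and does
not raise the order. It commutes with substitution, so it preserves $=_\beta$.
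The normal form of $t\,f\dots f$ is either $f$ or an abstraction with a body of
type $o$. Hence the boolean $\lambda fy.\,(t\,f\dots f)^\flat$ is $\true$
exactly in the first case. Theorem~\ref{thm:terui} evaluates it within each of
the bounds (b), (c) and (d).

\section{Order-\texorpdfstring{$r$}{r} convertibility is in
\texorpdfstring{$(r-2)$}{(r-2)}-ExpSpace}\label{sec:upper}

As in Terui's algorithm, we reduce the terms part of the way and finish by
another method. The point at which we stop depends on the type.

\subsection{Lowering the rank}

The \emph{rank} of a term is the largest order of the type of $\lambda x.\,s$
over its redexes $(\lambda x.\,s)\,u$, and is $0$ for a normal term. We write
$|t|$ for the number of nodes of the syntax tree of $t$, and count heights in
nodes. For $d\geq1$, define $x^{[d]}=x$,
$(\lambda x.\,s)^{[d]}=\lambda x.\,s^{[d]}$ and
\[
(s\,u)^{[d]}=\begin{cases}
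s'\{x:=u^{[d]}\}&\text{if the type of $s$ has order $d$ and }s^{[d]}=\lambda x.\,s',\\
s^{[d]}\,u^{[d]}&\text{otherwise.}
\end{cases}
\]
The next lemma is the classical elimination of redexes by decreasing order
(see~\cite{Schwichtenberg82}), with attention paid to space.

\begin{lem}\label{lem:round}
Let $t$ have rank at most $d$. Then $t^{[d]}$ is a $\beta$-reduct of $t$ of
rank at most $d-1$ and height at most $|t|$. The types of its subterms are
types of subterms of $t$. It can be printed using work space polynomial in the
length of $t$.
\end{lem}
\begin{proof}
All claims but the last are proved by induction on $t$. For the height, use
that the height of a substitution is at most the sum of the two heights. For
the rank, consider $t=s\,u$. In the first case of the definition, the type of
$u$ has order less than $d$, so the substitution only creates redexes of order
less than $d$. In the second case, suppose that $s^{[d]}$ is an abstraction.
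Then the type of $s$ does not have order $d$. If its order were larger, $s$
could not be an abstraction, since $t$ has rank at most $d$. So $s=s_1\,s_2$,
where the type of $s_1$ also has order larger than $d$. But then $s^{[d]}$
would be an application.

For the last claim, we compute recursively the label $\ell(t,p)$ of the node of
$t^{[d]}$ at a path $p$, if there is such a node. The label of a bound variable
is the depth of its binder, and that of a free variable is its name. Only the
first case of $(s\,u)^{[d]}$ is not immediate, and we recognize it by computing
$\ell(s,\varepsilon)$. Let $0$ denote the step into the body of an abstraction.
Compute $\ell(s,0p')$ for the prefixes $p'$ of $p$. If one of them is a
variable bound at depth $0$, write $p=p'p''$ and return $\ell(u,p'')$, adding
$|p'|$ to a binder depth. Otherwise return $\ell(s,0p)$, subtracting $1$ from a
binder depth. The recursion has depth at most $|t|$, and each call needs
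polynomial space. We print $t^{[d]}$ by a depth-first enumeration of paths,
naming each binder by its path.
\end{proof}

\begin{cor}\label{cor:rank}
Fix $1\leq d<r$. A closed term $t:A$ of order at most $r$ and length $n$ has a
$\beta$-reduct $t'$ of rank at most $d$ and height at most $2_{r-d-1}^n$, whose
subterms have types of size $O(n)$. Any symbol of $t'$ can be computed in space
$2_{r-d-1}^{\poly(n)}$. If $\ord(A)\leq d$, then $t'$ has order at most $d$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:round} for $r,r-1,\dots,d+2$ and store the results. Each
of these $r-d-1$ steps at most exponentiates the number of nodes. Apply the
lemma once more, for $d+1$, recomputing output symbols when they are needed.

For the last claim, we show by induction that a term of rank at most $d$ has
order at most $d$ if its type and the types of its free variables do. An
abstraction is immediate. In $h\,u_1\dots u_l$, where $h$ is a variable or an
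applied abstraction, the type of $h$ has order at most $d$. So do the types of
the partial applications and of the $u_i$, and the induction hypothesis applies.
\end{proof}

\subsection{Arbitrary types: stopping at rank 1}

A term of rank $1$ is essentially its normal form with shared subterms. Shared
$\lambda$-terms can be compared in linear time~\cite{Condoluci}, but we need a
space bound. We guess a path to a difference, as Busatto, Lohrey and Maneth do
for trees given by grammars~\cite{BLM}, and we also keep track of binders.

\begin{lem}\label{lem:rank1}
The $\beta$-convertibility of closed terms of rank at most $1$ and length $N$
is decidable in space $O(\log^2N)$.
\end{lem}
\begin{proof}
Give the binders of $t$ distinct names. A \emph{spine} is a maximal downward
path that goes from applications to their functions and from abstractions to
their bodies. On each spine, read applications as opening brackets and
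abstractions as closing brackets. This matches some applications $s\,u$ with
some binders $\lambda x$ (as in the prime redexes of~\cite{DanosRegnier}). We
then say that $u$ \emph{defines} $x$. Form a graph $G(t)$ from the syntax tree
as follows. Each matched node becomes a silent node pointing to the next node
of its spine. Each occurrence of a defined variable becomes a silent node
pointing to its definition. A counter suffices to compute the matching, so
$G(t)$ is computable in logarithmic space.

We claim that unfolding $G(t)$ and skipping silent nodes gives the normal form
$t^{[1]}$; that no name is bound twice on a branch of it; and that its leading
abstractions are the unmatched binders of the spine of the root of $t$, in
order. The only nontrivial case of the induction is $t=s\,u$. If $s^{[1]}$ is
not an abstraction, the root is unmatched and the claims follow. If
$s^{[1]}=\lambda x.\,s'$, the root is matched with $\lambda x$. Since $t^{[1]}$
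is normal, the type of $s$ has order $1$, so $u:o$. The unfolding of $G(t)$ is
$s'$ with $u^{[1]}$ put in place of $x$. The names bound in $s$ do not occur in
$u$, so there is no capture and no repeated binder on a branch. No leading
abstraction is added, because $u^{[1]}$ has type $o$. This proves the claim.

Two closed normal forms differ, up to renaming, exactly when some path leads to
nodes of different kinds, or to variables whose binders are at different
depths. Guess such a path step by step in both graphs. At one moment when both
current nodes are binders, we may record their two names. Accept on reaching
nodes of different kinds, or two variables exactly one of which has the name
recorded on its side. This decides non-convertibility in nondeterministic
logarithmic space, and Savitch's theorem concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Apply Corollary~\ref{cor:rank} with $d=1$, and run the algorithm of
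Lemma~\ref{lem:rank1} on the two reducts. Their length $N$ satisfies
$\log N\leq2_{r-2}^{\poly(n)}$.
\end{proof}

\subsection{Numerals: stopping at rank 3}

The description of terms of low order used below is in the spirit of
Schwichtenberg's analysis of definable numerical
functions~\cite{Schwichtenberg76}. Testing a huge integer through its residues
is Sch\"onhage's method~\cite{Schoenhage}.

\begin{lem}\label{lem:mod}
Fix $r\geq5$. There is a polynomial $P$ with the following property. Let
$t,u:\Nat$ be closed terms of order at most $r$ and length at most $n$, let $z$
be the difference of the numbers they denote, and let $M=2_{r-4}^{P(n)}$. Then
$\tau(z)\leq2^M$. For every $q\geq2$, one can compute $z\bmod q$ in space
$\poly(M,\log q)$ and time $\poly(2^M,\log q)$.
\end{lem}
\begin{proof}
Fix variables $f:o\to o$ and $x_0:o$, and call a term \emph{pure} if it has no
other free variable. We attach a \emph{code} to each pure term whose type has
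order at most $2$.
\begin{itemize}
\item A pure term of type $o^a\to o$, with $a\geq0$, is
  $\beta\eta$-convertible to exactly one term
  $e_{i,c}=\lambda x_1\dots x_a.\,f^c\,x_i$, where $0\leq i\leq a$ and
  $c\in\mathbb N$. Its code is $(i,c)$. When $a=0$, we call $c$ its
  \emph{value}.
\item A pure term $F$ whose type has order $2$ has an $\eta$-long normal form
  $\lambda y_1\dots y_a.\,b$, where $b$ is a first-order tree over $f$, $x_0$
  and the $y_j$. Substituting $e_{i_j,c_j}$ for the $y_j$ selects a path in $b$
  that depends only on $(i_1,\dots,i_a)$. So the value of
  $F\,e_{i_1,c_1}\dots e_{i_a,c_a}$ is $\alpha_0+\sum_j\alpha_jc_j$, where
  $\alpha_0$ and $\alpha_j$ count the occurrences of $f$ and $y_j$ on that
  path. The code of $F$ is the table giving $(\alpha_0,\dots,\alpha_a)$ for
  each $(i_1,\dots,i_a)$.
\end{itemize}
In both cases, the value of a full application is computed from the codes of
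the function and the arguments by additions and multiplications. Conversely, a
code is recovered by subtraction from the values on the arguments $e_{i_j,c_j}$
for which $(c_1,\dots,c_a)$ is zero or a unit vector. In the first case, $i$ is
found by testing which difference, if any, is $1$ rather than $0$. All arities
are $O(n)$, so some $K=2^{\poly(n)}$ bounds both the number of integers in a
code and the number of these test applications.

By Corollary~\ref{cor:rank} with $d=3$, replace $t$ by a term $t'$ of order at
most $3$ and height at most $h=2_{r-4}^n$. All variables and arguments in $t'$
have types of order at most $2$. We define a procedure $\val(s,\rho,\pi)$.
Here $s$ is a subterm of $t'$, $\rho$ lists the codes of a pure substitution
$\theta$ for its free variables, and $\pi$ lists the codes of pure terms
$\vec v$ such that $s\theta\,\vec v:o$. The procedure returns the value of
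$s\theta\,\vec v$.
\begin{itemize}
\item If $s$ is a variable, compute the result from $\rho(s)$ and $\pi$.
\item If $s=\lambda x.\,s'$, move the first entry of $\pi$ to $\rho(x)$ and
  continue with $s'$.
\item If $s=s_1\,s_2$, compute the code of $s_2\theta$ by at most $K$ recursive
  calls on $s_2$. Put it in front of $\pi$ and continue with $s_1$.
\end{itemize}
Correctness follows by induction on $s$. We get the number denoted by $t$ by
calling $\val$ on $t'$ with the codes $(1,1)$ of $f$ and $(0,0)$ of $x_0$. We
do the same for $u$ and subtract.

The recursion has depth at most $h$ and branching at most $K+1$. It stores
$\poly(h,K)$ integers at a time and performs $2^{\poly(h,K)}$ operations.
Reading a symbol of $t'$ costs space $2_{r-4}^{\poly(n)}$, and time exponential
in that. As $r\geq5$, a suitable $P$ bounds the number of stored integers and
other bits by $M$, and the number of steps by $2^M$. Recording the arithmetic
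operations of the run shows that $\tau(z)\leq2^M$. The only tests on computed
integers distinguish $0$ from $1$. Hence the run can be carried out modulo any
$q\geq2$ without changing its control flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c) and (d)]
By \S\ref{sec:eta}, it suffices to decide whether $z=0$. Put $l=2^M$. Since
$\tau(z)\leq l$, we have $|z|\leq2^{2^l}$. If $z\neq0$, one of the first
$2^l+1$ primes does not divide $z$, and this prime has $O(l)$ bits. Guessing a
modulus of that length and applying Lemma~\ref{lem:mod} proves (c).

For (d), fix an integer $c\geq2/\epsilon$ and put $Q=2^{M^c}$. We compute
$z\bmod q$ for $q=2,\dots,Q$ in turn, in space $\poly(M)$, and accept if all
residues vanish. Suppose that they do and that $z\neq0$. Then $z^Q$ is a nonzero
multiple of $Q!$. Repeated squaring gives $\tau(z^Q)\leq2^M+M^c$, whereas
Hypothesis~F gives $\tau(z^Q)\geq2^{M^2}$. This is a contradiction once $M$
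exceeds a constant, which we may ensure by enlarging $P$.
\end{proof}

\subsection{Strings: stopping at rank 2}

A \emph{string straight-line program} is an acyclic context-free grammar with
one rule per nonterminal. We use the recent theorem~\cite{SLP} that equality of
the words generated by two such programs is in $\mathsf{TC}^1$, and hence
decidable in polylogarithmic space. Nothing else in this paper depends on it.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
By Corollary~\ref{cor:rank} with $d=2$, replace each input by a term $t'$ of
order at most $2$ and height at most $2_{r-3}^n$. We adapt the procedure
$\val$. Pure terms may now use variables $f_c:o\to o$ for $c\in\Sigma$, and any
variables of type $o$. Only types of order at most $1$ need codes. A pure term
of such a type is $\beta\eta$-convertible to some
$\lambda x_1\dots x_a.\,f_{c_1}(\dots(f_{c_l}\,y))$. Its code consists of $y$
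(an index if $y$ is bound, a name otherwise) and a nonterminal that generates
$c_1\dots c_l$. The procedure returns the code of $s\theta\,\vec v$.

In the variable case, at most one concatenation is needed, and we print a rule
for it. In the application case, one recursive call on fresh variables
$x_1,\dots,x_a$ gives the code of $s_2\theta$. Each node of $t'$ is thus visited
once, so new nonterminals and variables can be named after the current node.
The printed rules are never read back. We obtain, in work space
$2_{r-3}^{\poly(n)}$, a straight-line program for the word denoted by $t'$. Its
length is at most exponential in that space. Now apply~\cite{SLP} to the two
programs, recomputing their symbols on demand, and conclude by \S\ref{sec:eta}.
\end{proof}

\section{Safe booleans are as hard as unsafe ones}\label{sec:bool}

The upper bounds in Theorem~\ref{thm:bool} follow from
Theorem~\ref{thm:terui}. This section proves the lower bounds.

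\subsection{Safe building blocks}

We use the Church-style form of long-safety; see~\cite[Def.~1.21]{BlumOng}
and~\cite[\S3.1]{Nguyen}.

\begin{defi}\label{def:hls}
An occurrence of a subterm is \emph{exposed} unless it is an application in
function position, or an abstraction that is the body of an abstraction. A term
is \emph{long-safe} if $\ord(B)\geq\ord(A)$ whenever $x:B$ is free in an
exposed subterm of type $A$. A type $A_1\to\dots\to A_a\to o$ is
\emph{homogeneous} if all $A_i$ are homogeneous and
$\ord(A_1)\geq\dots\geq\ord(A_a)$. A term is \emph{homogeneous long-safe}, or
\emph{hls}, if it is long-safe and its subterms have homogeneous types.
\end{defi}

Long-safe terms are safe. When a term is assembled from variables and closed
hls terms, the condition on free variables only has to be checked for the new
exposed subterms that are neither closed nor variables. All types below list
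their arguments by non-increasing order, so they are homogeneous. Note in
particular that $A\to A$ is homogeneous whenever $A$ is.

\begin{lem}\label{lem:iter}
For $j,n\geq1$ and a homogeneous type $A$, there is a closed hls term
\[ \iter^A_{j,n}:(A\to A)\to A\to A \]
with $O(j+n)$ nodes and order at most $\ord(A)+j+1$, which is
$\beta$-convertible to the Church numeral for $2_j^n$.
\end{lem}
\begin{proof}
The numeral $\overline2=\lambda fx.\,f\,(f\,x)$ is hls at the displayed type,
which has order $\ord(A)+2$. Put
\[ \iter^A_{1,n}=\lambda f.\,\underbrace{\overline2\,(\dots(\overline2}_{n}\,f)),
\qquad \iter^A_{j+1,n}=\iter^{A\to A}_{j,n}\;\overline2 . \]
The new applications in the first term have the same type as their free
variable $f$. We conclude by induction, using
$\overline N\;\overline2=_\beta\overline{2^N}$ for $N\geq1$ and
$\ord(A\to A)=\ord(A)+1$.
\end{proof}

For a finite set $S$, let $\Fin_S=o^{|S|}\to o$, and encode $s\in S$ by the
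projection $\langle s\rangle=\lambda\vec z.\,z_s$. This includes $\Bool$. A
function $g:S_1\times\dots\times S_l\to S$ is computed by the decision tree
$\langle g\rangle=\lambda y_1\dots y_l\,\vec z.\;T_\varepsilon$, where
\[ T_{s_1\dots s_l}=z_{g(s_1,\dots,s_l)},\qquad
T_{s_1\dots s_i}=y_{i+1}\,(T_{s_1\dots s_is})_{s\in S_{i+1}}\quad(i<l). \]
This term has order at most $2$. It is hls, since its exposed proper subterms
are variables or have type $o$.

\subsection{Safe counters}

We represent a number by the function that sends a position to the bit at that
position. This is the familiar way of counting at higher types; see
Jones~\cite{Jones}, and also~\cite{Mairson,HK}. The difficulty for safety is
that a loop over the bits of $X$ naturally has $X$ free in its body, and the
body has a type of higher order than that of $X$. We make $X$ an argument of
the function being iterated, so that the body is closed. This costs one order,
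which still fits within Terui's bounds.

Fix $n\geq1$ and put
\[ N_j=2_{j+1}^n,\qquad D_0=\Bool,\quad d_0=n,\qquad
D_{j+1}=D_j^{d_j}\to\Bool,\quad d_{j+1}=1 . \]
Thus $\ord(D_j)=j+1$. A \emph{$j$-counter} is a list of $d_j$ closed terms of
type $D_j$. A $0$-counter \emph{represents} the number below $N_0$ whose binary
digits are its normal forms. A $(j+1)$-counter $X$ \emph{represents}
$x<N_{j+1}$ if $X\,\vec a$ normalizes to the bit of weight $2^i$ in $x$
whenever $\vec a$ is a $j$-counter representing $i$. A list of functions is
applied to a list of arguments by applying each function to all of them.

\begin{lem}\label{lem:counter}
For every $j\geq0$, there are closed hls terms of order at most $2j+3$ forming
\begin{itemize}
\item a $j$-counter $\last_j$ that represents $N_j-1$;
\item a term $\zero_j:D_j^{d_j}\to\Bool$ that tests whether the represented
  number is $0$;
\item a list $\pred_j$ of $d_j$ terms of type $D_j^{d_j}\to D_j$ that subtracts
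  $1$ from the represented number, modulo $N_j$.
\end{itemize}
They can be built in time $2^{O(j)}\poly(n)$.
\end{lem}
\begin{proof}
Subtracting $1$ flips a bit exactly when all lower bits are $0$. For $j=0$, the
terms $\zero_0$ and $\pred_0$ are therefore boolean formulas of polynomial size,
abstracted over $n$ variables of type $\Bool$ and written with the connectives
$\langle g\rangle$. We take $\last_0=(\true,\dots,\true)$.

For the inductive step, let $A=D_{j+1}\to D_{j+1}$, of order $j+3$. We use
variables $K:A$ and $X:D_{j+1}$, and a list $\vec\imath$ of $d_j$ variables of
type $D_j$. With $g(b,c)=\lnot b\land c$, put
\begin{align*}
\Phi&=\lambda K\,X\,\vec\imath.\;\langle\lor\rangle\,(\zero_j\,\vec\imath\,)\,
  \bigl(\langle g\rangle\,(X\,(\pred_j\,\vec\imath\,))\,(K\,X\,(\pred_j\,\vec\imath\,))\bigr),\\
\low&=\iter^A_{j+1,n}\;\Phi\;K_0,\qquad\text{where }K_0=\lambda X\,\vec\imath.\;\true .
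\end{align*}
Let $X$ represent $x$, and let $\vec a$ represent $i\leq l$. By induction on
$l$, the boolean $(\Phi^l\,K_0)\,X\,\vec a$ is true exactly when all bits of
$x$ below position $i$ are $0$. Indeed, it is true for $i=0$. For $i>0$, it
tests bit $i-1$ and applies the induction hypothesis to $i-1$. Since $\low$
performs $N_j$ iterations, it is correct at every position. So we can take
\begin{align*}
\pred_{j+1}&=\lambda X\,\vec\imath.\;\langle\mathrm{xor}\rangle\,(X\,\vec\imath\,)\,(\low\,X\,\vec\imath\,),\\
\zero_{j+1}&=\lambda X.\;\langle g\rangle\,(X\,\last_j)\,(\low\,X\,\last_j),\\
\last_{j+1}&=\lambda\vec\imath.\;\true .
\end{align*}
The exposed subterms to check are of two kinds. Those of type $\Bool$ have only
free variables of order at least $1$. The components of $\pred_j\,\vec\imath$
have type $D_j$, as do their free variables. Hence all the terms are hls. The
largest order is that of the iterator, at most $(j+3)+(j+1)+1=2(j+1)+3$. Each
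level uses a constant number of copies of the previous one, and the types have
size $2^{O(j)}n$. This gives the time bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bool}}

\subsubsection*{The case $k=0$}
For order $2$, take a circuit with gates $1,\dots,m$ in topological order, the
last being the output. Let $G_i:\Bool$ express gate $i$, by a constant or a
connective, in terms of variables $b_1,\dots,b_{i-1}:\Bool$. Put
\[ C_m=\lambda b_1\dots b_m.\,b_m,\qquad
C_{i-1}=\lambda b_1\dots b_{i-1}.\;C_i\,b_1\dots b_{i-1}\,G_i . \]
Each $C_i$ is closed, hls and of order at most $2$. The term $C_0$ evaluates the
circuit and can be printed in logarithmic space, which gives \cc{P}-hardness.

For order $3$, we follow Blum and Ong in reducing from quantified boolean
formulas. Let $F_m:\Bool^m\to\Bool$ express the matrix of a prenex formula with
$m$ variables. Put
\[ F_{i-1}=\bigl(\lambda p\,b_1\dots b_{i-1}.\;
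\langle\ast_i\rangle\,(p\,\vec b\;\true)\,(p\,\vec b\;\false)\bigr)\,F_i , \]
where $\ast_i$ is $\lor$ or $\land$ according to the $i$-th quantifier. Then
$F_0$ is hls, has order at most $3$, and evaluates the formula.

\subsubsection*{The case $k\geq1$}
Put $j=k$ for a language in $k$-\ExpTime, and $j=k+1$ for a language in
$k$-\ExpSpace. For some polynomial $P$, the language is decided by a
deterministic one-tape machine that uses at most $2_k^{P(|w|)}$ cells and
$T=2_j^{P(|w|)}$ steps on input $w$. Take $n=P(|w|)+2$ and $N=N_{k-1}=2_k^n$.

As usual, write the state into the scanned cell. One step of the machine is
then given by a local rule $\delta:\Gamma^3\to\Gamma$ on a finite alphabet. We
arrange that a rejecting configuration is left unchanged, that an accepting
state turns into a special symbol $\top$, and that $\delta$ returns $\top$
whenever one of its arguments is $\top$. Consider the cyclic tapes
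$c_s:\mathbb Z/N\mathbb Z\to\Gamma$, where $c_0$ is the initial configuration
padded with blanks and
\[ c_{s+1}(i)=\delta\bigl(c_s(i-2),\,c_s(i-1),\,c_s(i)\bigr). \]
They simulate the machine, rotating its tape by one cell at each step. If the
machine rejects, $\top$ never appears. If it accepts, $\top$ appears by time
$T+1$ and then gains two cells per step until it fills the tape. Since
$2_j^n\geq T+1+N/2$, the machine accepts exactly when $c_s(N-1)=\top$ for
$s=2_j^n$.

Use Lemma~\ref{lem:counter} at level $k-1$, omitting that subscript. Let
$C=D^d\to\Fin_\Gamma$, of order $k+1$. A closed term of type $C$ represents a
tape $c$ if it sends every counter representing $i$ to $\langle c(i)\rangle$.
For $a\in\Gamma$, let $g_a(\true,b)=a$ and $g_a(\false,b)=b$. Define
\begin{align*}
\init_\varepsilon&=\lambda\vec\imath.\;\langle\text{blank}\rangle,\qquad
\init_{av}=\lambda\vec\imath.\;\langle g_a\rangle\,(\zero\,\vec\imath\,)\,(\init_v\,(\pred\,\vec\imath\,)),\\
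\mathtt{step}&=\lambda c\,\vec\imath.\;\langle\delta\rangle\,
(c\,(\pred\,(\pred\,\vec\imath\,)))\,(c\,(\pred\,\vec\imath\,))\,(c\,\vec\imath\,).
\end{align*}
These terms are hls for the same two reasons as in Lemma~\ref{lem:counter}.
If $v$ is the initial configuration, then $\init_v$ represents $c_0$. The term
$\mathtt{step}$ takes a representation of $c_s$ to one of $c_{s+1}$. Writing
$\chi$ for the test of equality with $\top$, the closed hls term
\[ \langle\chi\rangle\,\bigl(\iter^C_{j,n}\;\mathtt{step}\;\init_v\;\last\bigr):\Bool \]
is thus $\beta$-convertible to $\true$ exactly when $w$ is accepted. It is built
in time $2^{O(k)}\poly(n,|w|)$. Its order is at most $\max(2k+1,\,k+j+2)$, which
is $2k+2$ for $j=k$ and $2k+3$ for $j=k+1$. \qed

\begin{rem}\label{rem:tower}
The construction is uniform in $k$. A language in \Tower{} is decided in time
$2_k^1$ for some $k$ that is elementary in $|w|$, and for this $k$ the
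construction takes elementary time. This recovers
\cite[Theorems~1.2 and~3.1]{Nguyen}.
\end{rem}

\section{Safe convertibility of numerals is
\texorpdfstring{$(r-4)$}{(r-4)}-ExpSpace-hard}\label{sec:nat}

In Section~\ref{sec:bool}, half of the order pays for the type of the tape and
half for the iterator. We now store the data in integers, whose type has order
$2$ however large they are. Almost all of the order is then left for the
iterator.

The price is that we can only add, subtract and multiply these integers. We
have no operation that reads a digit or tests for zero. The convertibility
question supplies a single equality test at the very end. So we need a hard
problem in which data are only ever appended, and compared once.

\subsection{An alternating correspondence problem}

We combine alternation with the classical encoding of computations by Post's
correspondence problem~\cite{Post46,Post47}.

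\begin{lem}\label{lem:game}
Let $k\geq1$ and let $L\subseteq\Sigma^*$ be in $k$-\ExpSpace. There are a
finite alphabet $\Delta\supseteq\Sigma\cup\{0,1\}$, a finite set of
\emph{tiles} $\Theta\subseteq\Delta^*\times\Delta^*$, words
$\omega_1,\dots,\omega_4\in\Delta^*$ and polynomials $P,P'\geq1$ with the
following property. For $w\in\Sigma^*$, let $m=2_k^{P(|w|)}$ and
$m'=2_k^{P'(|w|)}$. Then $w\in L$ if and only if
\[ \exists a_1\,\forall b_1\dots\exists a_m\,\forall b_m\in\{0,1\} \]
there is a sequence of tiles $(g_1,h_1),\dots,(g_j,h_j)$ with $0\leq j\leq m'$
and
\[ \omega_1\,w\,\omega_2\,a_1b_1\dots a_mb_m\,\omega_3\,h_1\dots h_j
\;=\;g_1\dots g_j\,\omega_4 . \]
\end{lem}
\begin{proof}
Space $S(n)\geq n$ can be simulated in alternating time
$O(S(n)^2)$~\cite{CKS}. So, for a suitable $P$, the language $L$ is decided in
$m$ steps by an alternating machine with binary branching. For
$y=a_1b_1\dots a_mb_m$, consider the run that at step $i$ takes branch $a_i$ if
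the state is existential, and branch $b_i$ if it is universal. Let $V(w,y)$ say
that this run accepts within $|y|/2$ steps. Then $V$ is decidable in time
polynomial in $|w|+|y|$, and
\[ w\in L\iff\exists a_1\forall b_1\dots\exists a_m\forall b_m\;V(w,y). \]

Take a deterministic one-tape machine that decides $V$ in polynomial time.
Write its configurations as words between end markers, the initial one being
$s={\triangleright}\,q_0\,w\,\$\,y\,{\triangleleft}$. Its transitions are
finitely many rewriting rules $g\to h$ with $g$ and $h$ nonempty. Add rules by
which the accepting state erases the tape and is finally replaced, together
with the two markers, by a new letter $\top$. Then $V(w,y)$ holds exactly when
$s\to^*\top$. In that case there is a derivation whose words have total length
polynomial in $|w|+|y|$.

Add a new letter $\#$. The tiles are the pairs $(g,h)$ for the rules $g\to h$,
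and the pairs $(a,a)$ for all letters $a$, including $\#$. We choose the
$\omega_i$ so that the equation in the statement reads
\begin{equation}\label{eq:post}
s\,\#\,h_1\dots h_j=g_1\dots g_j\,\top\,\# .
\end{equation}
A derivation $s=s_0\to\dots\to s_l=\top$ gives tiles with
$g_1\dots g_j=s_0\#\dots s_{l-1}\#$ and $h_1\dots h_j=s_1\#\dots s_l\#$. They
solve~\eqref{eq:post} with $j$ polynomial in $|w|+m$, so $j\leq m'$ for a
suitable $P'$.

Conversely, cut a solution at its tiles $(\#,\#)$ into blocks $0,\dots,l$. Let
$G_i$ and $H_i$ be the concatenations of the first and of the second components
in block $i$. Then $G_i\to^*H_i$. Splitting both sides of~\eqref{eq:post} at
the letters $\#$ gives
\[ (s,H_0,\dots,H_{l-1},H_l)=(G_0,\dots,G_{l-1},G_l\top,\varepsilon). \]
Thus $H_l=\varepsilon$, so the last block is empty and $G_l=\varepsilon$. The
other equalities yield $s\to^*\top$.
\end{proof}

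\subsection{Safe integer arithmetic}

Let $\Int=\Str_{\{+,-\}}$, a homogeneous type of order $2$. A closed term of
this type \emph{represents} $z\in\mathbb Z$ if it is $\beta$-convertible to
$\overline v$ for a word $v$ with $|v|_+-|v|_-=z$. A closed term of type
$\Int^d\to\Int$ represents a function on $\mathbb Z^d$ if it takes all
representations of the arguments to representations of the result. Consider
\begin{gather*}
\mathtt{add}=\lambda a\,b\,p\,q\,x.\;a\,p\,q\,(b\,p\,q\,x),\qquad
\mathtt{sub}=\lambda a\,b\,p\,q\,x.\;a\,p\,q\,(b\,q\,p\,x),\\
\mathtt{mul}=\lambda a\,b\,p\,q\,x.\;a\,(b\,p\,q)\,(b\,q\,p)\,x,
\end{gather*}
with $a,b:\Int$, $p,q:o\to o$ and $x:o$. The first term concatenates two words.
The second does so after exchanging the signs in the second word. The third
replaces each $+$ of the first word by the second word, and each $-$ by the
second word with its signs exchanged. So they represent addition, subtraction
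and multiplication, and we write them infix.

These terms have order $3$ and are hls: their exposed applications have type
$o$, except for $b\,p\,q$ and $b\,q\,p$, which have type $o\to o$ and do not
contain $x$. Church encodings are hls too, so all integer constants are
available. Definition~\ref{def:hls} gives the following at once.

\begin{lem}\label{lem:poly}
Let $\lambda\vec y.\,b$ be a closed term of homogeneous type, where each
variable in $\vec y$ has a type $\Int^d\to\Int$ with $d\geq0$. Suppose that
$b:\Int$ is built from these variables and from closed hls terms of such types,
by applying each to its $d$ arguments of type $\Int$. Then $\lambda\vec y.\,b$
is hls.
\end{lem}
\begin{proof}
The new exposed applications have type $\Int$, of order $2$, and all their free
variables have order at least $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nat}}

Let $k=r-4\geq1$, take $L$ in $k$-\ExpSpace, and apply Lemma~\ref{lem:game}.
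Number the letters of $\Delta$ from $1$ to $|\Delta|$, and let $[v]$ be the
value of a word $v$ read in base $B=|\Delta|+1$. No digit is $0$, so
$v\mapsto[v]$ is injective. For a term $x:\Int$, define terms
\[ \push_\varepsilon(x)=x,\qquad\push_{va}(x)=B\times\push_v(x)+[a]
\quad(a\in\Delta). \]
Then $\push_v(x)$ has $O(|v|)$ nodes besides those of $x$. It represents $[v'v]$
when $x$ represents $[v']$.

We turn quantifiers into sums and products, in the manner of Shamir's
arithmetization~\cite{Shamir}, but with $0$ standing for ``true''. For
nonnegative integers, a product vanishes when some factor does, and a sum
vanishes when all its terms do.

First we treat the tiles. With $A=\Int\to\Int\to\Int$, $e:A$ and $x,y:\Int$, put
\begin{align*}
E_0&=\lambda x\,y.\;(x-\push_{\omega_4}(y))\times(x-\push_{\omega_4}(y)),\\
\Psi&=\lambda e\,x\,y.\;(e\,x\,y)\times
  \prod_{(g,h)\in\Theta}e\;\push_h(x)\;\push_g(y),\\
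E&=\iter^A_{k,P'(|w|)}\;\Psi\;E_0 .
\end{align*}
By induction on $l$, the term $\Psi^l\,E_0$ represents a function
$\mathbb Z^2\to\mathbb N$ that vanishes at $([v],[v'])$ exactly when
\[ v\,h_1\dots h_j=v'\,g_1\dots g_j\,\omega_4 \]
for some sequence of $j\leq l$ tiles. The base case is the injectivity of
$[\cdot]$. In the inductive step, the first factor accounts for the shorter
sequences, and the factor indexed by $(g,h)$ for those that begin with that
tile. The term $E$ is the case $l=m'$.

Next we treat the alternating quantifiers. With $A'=\Int\to\Int$ and $f:A'$, put
\begin{align*}
F_0&=\lambda x.\;E\;\push_{\omega_3}(x)\;0,\\
\Xi&=\lambda f\,x.\;\bigl(f\,\push_{00}(x)+f\,\push_{01}(x)\bigr)\times
  \bigl(f\,\push_{10}(x)+f\,\push_{11}(x)\bigr),\\
Z&=\iter^{A'}_{k,P(|w|)}\;\Xi\;F_0\;\push_{\omega_1w\omega_2}(0).
\end{align*}
By induction on $l$, the term $\Xi^l\,F_0$ represents a function
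$\varphi_l:\mathbb Z\to\mathbb N$ such that
\[ \varphi_l([v])=0\iff\exists a_1\forall b_1\dots\exists a_l\forall b_l\quad
\varphi_0([v\,a_1b_1\dots a_lb_l])=0 . \]
Taking $l=m$ and comparing with Lemma~\ref{lem:game}, we see that $Z:\Int$
represents $0$ exactly when $w\in L$.

It remains to count the two signs separately. With $I=\lambda x^o.\,x$, let
\[ t=\lambda f\,x.\;Z\,f\,I\,x,\qquad u=\lambda f\,x.\;Z\,I\,f\,x . \]
Both have type $\Nat$. If $Z=_\beta\overline v$, then
$t=_\beta\overline{|v|_+}$ and $u=_\beta\overline{|v|_-}$. Hence $t=_\beta u$
if and only if $w\in L$.

The terms $E_0$, $\Psi$, $F_0$ and $\Xi$ are hls by Lemma~\ref{lem:poly}, and
$E$ and $Z$ are applications of closed hls terms to closed hls terms. The
bodies of $t$ and $u$ have type $o$, so $t$ and $u$ are hls. Outside the two
iterators, all types have order at most $4$. Since $\ord(A)=\ord(A')=3$, the
iterators have order at most $k+4=r$ by Lemma~\ref{lem:iter}. Only the
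iterators and $\push_{\omega_1w\omega_2}(0)$ depend on $w$, and they are built
in polynomial time. \qed

\subsection{Final remarks}

\subsubsection{The other types}
Without safety, Theorem~\ref{thm:nat} extends to every inhabited type
$A=A_1\to\dots\to A_a\to o$ with $2\leq\ord(A)\leq r$. Choose a closed
$\eta$-long normal term $e:A$ and an index $i$ with $A_i\neq o$. Send $t:\Nat$
to
\[ \lambda\vec x.\;t\;\bigl(\lambda y^o.\;x_i\,(\lambda\vec z.\,y)\dots
(\lambda\vec z.\,y)\bigr)\;(e\,\vec x), \]
where $x_i$ receives all its arguments. Distinct numerals give $\eta$-long
normal forms of distinct sizes, so this is a reduction. The remaining inhabited
types are the types $o^a\to o$. There the normal form is found by $a$ boolean
evaluations, and Terui's upper bounds apply. Thus, for $r\geq7$, those bounds
hold at an inhabited type of order at most $r$ exactly when it has order~$1$.

\subsubsection{Recursion schemes}
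Theorems~\ref{thm:terui} and~\ref{thm:nat} separate the cost of a finite
observation of one program from the cost of comparing two programs. With
recursion the gap is wider. Monadic second-order properties of the trees
generated by safe recursion schemes are decidable~\cite{KNU}, while Xiao and Sun
recently showed that equality of these trees is undecidable~\cite{XiaoSun}.

\subsubsection{What remains open}
For numerals, the question is whether Hypothesis~F can be removed from
Theorem~\ref{thm:upper}(d). By the proof of Lemma~\ref{lem:mod}, it would
suffice to test whether an arithmetic straight-line program with $M$ registers
and $2^M$ instructions outputs zero, in work space polynomial in $M$. For
strings and for arbitrary types, gaps of one and two exponentials remain. We do
not know whether any type is harder than $\Nat$ when $r\geq5$.

\begin{thebibliography}{99}

\bibitem{BlumOng}
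W.~Blum and C.-H.~L. Ong. The safe lambda calculus.
\emph{Logical Methods in Computer Science} 5(1), 2009.

\bibitem{BLM}
G.~Busatto, M.~Lohrey and S.~Maneth. Efficient memory representation of XML
document trees. \emph{Information Systems} 33, 2008.

\bibitem{CKS}
A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation.
\emph{Journal of the ACM} 28(1), 1981.

\bibitem{Cheng}
Q.~Cheng. On the ultimate complexity of factorials.
\emph{Theoretical Computer Science} 326, 2004.

\bibitem{Condoluci}
A.~Condoluci, B.~Accattoli and C.~Sacerdoti~Coen. Sharing equality is linear.
In \emph{PPDP}, 2019.

\bibitem{DanosRegnier}
V.~Danos and L.~Regnier. Head linear reduction. Manuscript, 2004.

\bibitem{HK}
G.~G. Hillebrand and P.~C. Kanellakis. On the expressive power of simply typed
and let-polymorphic lambda calculi. In \emph{LICS}, 1996.

\bibitem{Jones}
N.~D. Jones. The expressive power of higher-order types or, life without CONS.
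\emph{Journal of Functional Programming} 11(1), 2001.

\bibitem{KNU}
T.~Knapik, D.~Niwi\'nski and P.~Urzyczyn. Higher-order pushdown trees are easy.
In \emph{FoSSaCS}, 2002.

\bibitem{Mairson}
H.~G. Mairson. A simple proof of a theorem of Statman.
\emph{Theoretical Computer Science} 103(2), 1992.

\bibitem{Nguyen}
L.~T.~D. \Nguyen. Simply typed convertibility is TOWER-complete even for safe
lambda-terms. \emph{Logical Methods in Computer Science} 20(3), 21:1--21:15,
2024. arXiv:2305.12601.

\bibitem{Post46}
E.~L. Post. A variant of a recursively unsolvable problem.
\emph{Bulletin of the AMS} 52, 1946.

\bibitem{Post47}
E.~L. Post. Recursive unsolvability of a problem of Thue.
\emph{Journal of Symbolic Logic} 12, 1947.

\bibitem{Schmitz}
S.~Schmitz. Complexity hierarchies beyond elementary.
\emph{ACM Transactions on Computation Theory} 8(1), 2016.

\bibitem{Schoenhage}
A.~Sch\"onhage. On the power of random access machines. In \emph{ICALP}, 1979.

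\bibitem{Schubert}
A.~Schubert. The complexity of $\beta$-reduction in low orders.
In \emph{TLCA}, 2001.

\bibitem{Schwichtenberg76}
H.~Schwichtenberg. Definierbare Funktionen im $\lambda$-Kalk\"ul mit Typen.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 17, 1976.

\bibitem{Schwichtenberg82}
H.~Schwichtenberg. Complexity of normalization in the pure typed
lambda-calculus. In \emph{The L.~E.~J. Brouwer Centenary Symposium}, 1982.

\bibitem{Shamir}
A.~Shamir. IP = PSPACE. \emph{Journal of the ACM} 39(4), 1992.

\bibitem{ShubSmale}
M.~Shub and S.~Smale. On the intractability of Hilbert's Nullstellensatz and an
algebraic version of ``NP $\neq$ P?''. \emph{Duke Mathematical Journal} 81(1),
1995.

\bibitem{Statman}
R.~Statman. The typed $\lambda$-calculus is not elementary recursive.
\emph{Theoretical Computer Science} 9, 1979.

\bibitem{SLP}
\emph{String straight-line program equivalence in NC}. Preprint,
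arXiv:2612.50042.

\bibitem{Terui}
K.~Terui. Semantic evaluation, intersection types and complexity of simply
typed lambda calculus. In \emph{RTA}, LIPIcs 15, 2012.

\bibitem{XiaoSun}
M.~Xiao and Y.~Sun. Tree equivalence of higher-order recursion schemes is
undecidable. Preprint, arXiv:2610.39678, 2026.

\bibitem{Zhang}
L.~Zhang. Square-root logarithmic bounds for the arithmetic complexity of
factorial multiples. Preprint, arXiv:2610.36588, 2026.

\end{thebibliography}

\end{document}
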